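# A short proof of the central limit theorem for supercritical oriented percolation in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tzioufas's central limit theorem for the number of sites reached at time $n$ by supercritical oriented percolation. Given the leftmost and rightmost open paths, this number equals a stationary sum with a deterministic number of terms, up to an error of bounded mean. No random-index limit theorem, edge speed or regeneration time is needed.

## 1. Introduction

Consider the sites $(x,t)\in\mathbb Z^2$ with $x+t$ even, negative times included. Each oriented bond $(x,t)\to(x\pm1,t+1)$ is open with probability $p$, independently of the others. We call the later endpoint of a bond its *head*.

Let $\xi_n$ be the set of $x$ such that an open path leads from $(0,0)$ to $(x,n)$. Put
$$
\Omega_n=\{\xi_n\ne\emptyset\},\qquad \Omega_\infty=\bigcap_n\Omega_n,\qquad \rho_n=\mathbb P(\Omega_n),\qquad \rho=\mathbb P(\Omega_\infty),
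$$
and $p_c=\inf\{p:\rho>0\}$. On $\Omega_n$, let
$$
l_n=\min\xi_n,\qquad r_n=\max\xi_n,\qquad d_n=\tfrac12(r_n-l_n)+1 .
$$
Then $|\xi_n|\le d_n\le n+1$.

Let $\bar\xi$ have the upper invariant law. This is the limit, along even times, of the law of the process started from all of $2\mathbb Z$. Put
$$
\sigma^2=\sum_{x\in2\mathbb Z}\operatorname{Cov}\big(\mathbf 1\{0\in\bar\xi\},\mathbf 1\{x\in\bar\xi\}\big).
$$

**Theorem** (Tzioufas [T, Theorem 2.1]). *Let $p_c<p<1$. Then $0<\sigma^2<\infty$, and under $\mathbb P(\,\cdot\mid\Omega_\infty)$,*
$$
\frac{|\xi_n|-d_n\rho_n}{\sigma\sqrt{d_n}}\ \Longrightarrow\ \mathcal N(0,1).
$$

The value $p=1$ is left out only because the quotient is then $0/0$.

### Previous work

Durrett and Griffeath [DG] proved the strong law of large numbers for $|\xi_n|$ and the exponential decay of correlations of $\bar\xi$; see also [D84]. Durrett [D84, §13] raised the central limit problem. Galves and Presutti [GP] and Kuczek [K] proved central limit theorems for the edge.

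The only proof of the Theorem that I know is the one in [T]. It has three stages.

1. It starts from a central limit theorem over a deterministic interval, which comes from the limit theory of associated variables.
2. It passes to a random interval. This uses the law of large numbers for the edges and an Anscombe-type theorem, proved there from a Hájek–Rényi maximal inequality for associated variables.
3. It passes to the conditioned law. This uses regeneration at a non-stopping time, controlled by large deviation bounds for the edges.

A variant sketched in [T, Remark 3.12] replaces the Anscombe-type theorem by an invariance principle and a random change of time. It still needs the edge speed and stage 3.

In the arXiv text, stage 3 also invokes Lemma 3.6, which says that $X_{n+\tau}-X_n\to0$ for any sequence $(X_n)$ and any finite $\tau$. This fails for $X_n=(-1)^n$ and $\tau=1$, so that stage needs a further argument.

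### What is new

We replace stages 2 and 3 by one elementary coupling, Lemma 1. It implies the following non-asymptotic statement, which I have not seen elsewhere.

> Given $l_n$ and $r_n$, the variable $|\xi_n|$ can be coupled with the number of points of $\bar\xi$ among $d_n$ consecutive even sites, so that the difference is nonnegative and its mean is bounded by a constant depending only on $p$.

After this, all we need to know about the edges is that $d_n\to\infty$ in probability, which takes two lines. Stage 1 reduces to the central limit theorem for $\bar\xi$. That result is known, by [DG] and Newman's theorem [N], but we prove it directly in Lemma 2.

### Results used without proof

We use three classical facts and no result of [T].

**(A) Extinction time** ([D84, §12, (1)], following [DG]). For $p>p_c$ there are $C,c>0$ such that $\mathbb P(\Omega_k\setminus\Omega_\infty)\le Ce^{-ck}$ for all $k$. This estimate is also an input to [T]. We need only the consequence
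$$
K:=\sum_{k\ge0}\varepsilon_k<\infty,\qquad\text{where }\ \varepsilon_k:=\rho_k-\rho\downarrow0 .
$$

**(B) The $m$-dependent central limit theorem** [HR]. Let $(Y_i)$ be bounded, stationary and $m$-dependent. As $d\to\infty$, the variance of $d^{-1/2}\sum_{i=0}^{d-1}(Y_i-\mathbb EY_i)$ tends to some $s^2\ge 0$, and its law tends to $\mathcal N(0,s^2)$.

**(C) Harris's inequality** [H]. Increasing events of independent bonds are nonnegatively correlated. We use this only to see that $\sigma>0$.

## 2. The stationary sequence

For $i\in\mathbb Z$ and $k\ge0$, let $X_i^k$ be the indicator that some open path of $k$ bonds ends at $(2i,0)$. Thus $X_i^0=1$, and $X_i^k$ decreases to a limit $X_i$ as $k\to\infty$. Reversing time gives
$$
\mathbb EX_i^k=\rho_k,\qquad \mathbb EX_i=\rho,\qquad \mathbb E|X_i^k-X_i|=\varepsilon_k. \tag{1}
$$
The sequence $(X_i^{2k})_i$ is the state at time $0$ of the process started from all of $2\mathbb Z$ at time $-2k$. Hence the stationary sequence $(X_i)_i$ has the law of $(\mathbf 1\{2i\in\bar\xi\})_i$, and $\sigma^2=\sum_{k\in\mathbb Z}\operatorname{Cov}(X_0,X_k)$. Write
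$$
S_d=X_0+\dots+X_{d-1},\qquad W_d=\frac{S_d-d\rho}{\sqrt d}.
$$

## 3. The coupling

Fix $n\ge1$. An *$n$-path* is a path from $(0,0)$ to time $n$. We view paths as functions of time. The difference of two paths is even and changes by at most $2$ per step, so **two paths cannot cross without meeting**.

Consequently, the pointwise minimum and maximum of two open $n$-paths are open $n$-paths. On $\Omega_n$ there is therefore a leftmost open $n$-path $L$ and a rightmost one $R$. They end at $l_n$ and $r_n$.

Conditioning on an extreme path is a classical device, going back to [H]; for its use in oriented percolation see [A, AG]. The crossing argument below is the one behind Durrett's basic coupling [D80].

**Lemma 1.** *Let $a,b$ be $n$-paths such that $E=\Omega_n\cap\{L=a,\,R=b\}$ has positive probability, and let $d=\frac12(b(n)-a(n))+1$. Then $|\xi_n|$, with its conditional law given $E$, can be coupled with $S_d$, with its unconditional law, so that*
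$$
|\xi_n|\ge S_d\qquad\text{and}\qquad \mathbb E\big[\,|\xi_n|-S_d\,\big]\le 2K .
$$

*Proof.* Call a site $(x,t)$ *inner* if $0\le t\le n$ and $a(t)<x<b(t)$. Call a bond *inner* if its head is inner.

The event $E$ says exactly that $a$ is the only open $n$-path $\le a$, and that $b$ is the only open $n$-path $\ge b$. No $n$-path $\le a$ or $\ge b$ uses an inner bond. So $E$ is independent of the inner bonds.

Sample a configuration $\omega$ from $\mathbb P(\,\cdot\mid E)$. Form $\omega'$ by keeping the inner bonds of $\omega$ and resampling all other bonds independently. Then $\omega'$ has the unconditioned law $\mathbb P$.

For $0\le i<d$, put $x_i=a(n)+2i$ and $k_i=\min(i,d-1-i)\le n$. Define $\xi_n$ from $\omega$. Define $X_i^k$ and $X_i$ from $\omega'$, using the site $(x_i,n)$ in place of $(2i,0)$; this translation does not change their joint law. We claim that
$$
X_i\ \le\ \mathbf 1\{x_i\in\xi_n\}\ \le\ X_i^{k_i}. \tag{2}
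$$

Suppose $X_i=1$. Then some $\omega'$-open path runs from time $0$ to $(x_i,n)$. Follow it backwards until it first meets $a$ or $b$. It must do so, because at time $n$ it lies weakly between them, while $a(0)=b(0)$. The bonds traversed are inner, so they are $\omega$-open. Since $a$ and $b$ are also $\omega$-open, $x_i\in\xi_n$.

Suppose $x_i\in\xi_n$, and take an $\omega$-open $n$-path ending at $x_i$. At time $n$ it is at distance at least $2k_i$ from both $a$ and $b$. These distances change by at most $2$ per step, so its last $k_i$ bonds are inner. They are therefore $\omega'$-open, and $X_i^{k_i}=1$.

This proves (2). Summing over $i$ gives $|\xi_n|\ge S_d$. By (1), the difference has mean at most $\sum_{i=0}^{d-1}\varepsilon_{k_i}\le2K$. ∎

## 4. The stationary sum

From now on, $N$ is a standard normal variable, and a *test function* is a $1$-Lipschitz function $f:\mathbb R\to[-1,1]$. Test functions determine convergence in law.

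The next proof is the standard approximation by $m$-dependent sequences. The idea of bounding correlations by truncating backward paths is from [DG].

**Lemma 2.** *We have $0<\sigma^2<\infty$, and $W_d\Rightarrow\sigma N$ as $d\to\infty$.*

*Proof.* The variables $X_i^0,\dots,X_i^k$ depend only on bonds whose heads lie at horizontal distance less than $k$ from $2i$. For two indices at distance at least $k$, these sets of bonds are disjoint.

If $U,V,U',V'$ take values in $[0,1]$ and $U',V'$ are independent, then
$$
|\operatorname{Cov}(U,V)|=|\operatorname{Cov}(U-U',V)+\operatorname{Cov}(U',V-V')|\le\mathbb E|U-U'|+\mathbb E|V-V'|. \tag{3}
$$
Taking $U'=X_0^k$ and $V'=X_k^k$ gives $|\operatorname{Cov}(X_0,X_k)|\le2\varepsilon_k$ for $k\ge0$. So the series for $\sigma^2$ converges absolutely, and $\mathbb EW_d^2\to\sigma^2$. By (C), its terms are nonnegative, so $\sigma^2\ge\rho(1-\rho)>0$.

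Fix $m$, and let $W_d^m=d^{-1/2}\sum_{i=0}^{d-1}(X_i^m-\rho_m)$. The sequence $(X_i^m)_i$ is $m$-dependent. By (B), there is $\sigma_m\ge0$ with $\mathbb E(W_d^m)^2\to\sigma_m^2$ and $W_d^m\Rightarrow\sigma_mN$.

Put $D_i=X_i^m-X_i$. For $k\ge 0$, apply (3) to $D_0$ and $D_k$, approximating $D_i$ by $X_i^m-X_i^{m\vee k}$. The two approximations vanish if $k\le m$, and depend on disjoint sets of bonds if $k>m$. Hence $|\operatorname{Cov}(D_0,D_k)|\le2\varepsilon_{m\vee k}$, and for every $d$,
$$
\mathbb E(W_d^m-W_d)^2=\frac1d\operatorname{Var}\Big(\sum_{i=0}^{d-1}D_i\Big)\le4\sum_{k\ge0}\varepsilon_{m\vee k}=:\delta_m^2 .
$$
The triangle inequality in $L^2$ now gives $|\sigma_m-\sigma|\le\delta_m$. So for every test function $f$,
$$
\limsup_{d\to\infty}|\mathbb Ef(W_d)-\mathbb Ef(\sigma N)|\le\delta_m+|\sigma_m-\sigma|\le2\delta_m .
$$
Finally, $\delta_m\to0$ as $m\to\infty$, by (A) and dominated convergence. ∎

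## 5. Proof of the Theorem

On $\Omega_n$, let $Z_n=(|\xi_n|-d_n\rho_n)/\sqrt{d_n}$. Fix a test function $f$.

Centring at $d_n\rho$ instead of $d_n\rho_n$ changes the numerator by $d_n\varepsilon_n\le(n+1)\varepsilon_n\le K$. Hence Lemma 1 gives, on $\Omega_n$,
$$
\big|\,\mathbb E[f(Z_n)\mid L,R]-\mathbb Ef(\sigma N)\,\big|\le h(d_n), \tag{4}
$$
where
$$
h(d)=\frac{3K}{\sqrt d}+|\mathbb Ef(W_d)-\mathbb Ef(\sigma N)| .
$$
The function $h$ is bounded and does not depend on $n$. By Lemma 2, $h(d)\to0$ as $d\to\infty$.

If $d_n\le M$, then at most $2M$ bonds leave $\xi_n\times\{n\}$, and the process dies if they are all closed. These bonds are independent of $\xi_n$. So for each fixed $M$,
$$
(1-p)^{2M}\,\mathbb P(\Omega_n\cap\{d_n\le M\})\le\rho_n-\rho_{n+1}\longrightarrow0 .
$$
It follows that $\mathbb E[h(d_n);\Omega_n]\to0$.

Since $\Omega_\infty\subset\Omega_n$ and $\mathbb P(\Omega_n\setminus\Omega_\infty)=\varepsilon_n$, integrating (4) over $\Omega_n$ yields
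$$
\rho\,\big|\,\mathbb E[f(Z_n)\mid\Omega_\infty]-\mathbb Ef(\sigma N)\,\big|\le\mathbb E[h(d_n);\Omega_n]+2\varepsilon_n\longrightarrow0 .
$$
Thus $Z_n\Rightarrow\sigma N$ under $\mathbb P(\,\cdot\mid\Omega_\infty)$, and $0<\sigma<\infty$ by Lemma 2. ∎

**Remark.** One may instead integrate (4) over any event $B\subset\Omega_n$ determined by $(l_n,r_n)$. This shows that $\mathbb E[f(Z_n)-\mathbb Ef(\sigma N);\,B\cap\Omega_\infty]\to0$ uniformly in $B$. So the proof also shows that $Z_n$ is asymptotically independent of the two edges.
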